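\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\A{{\mathbb A}}
\newcommand\G{{\mathbb G}}
\newcommand\cF{{\mathcal F}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\cY{{\mathcal Y}}
\newcommand\M{{\mathbf M}}
\newcommand\Ms{\overline{\mathbf M}}
\newcommand\Mt{\widetilde{\mathbf M}}
\newcommand\Wt{\widetilde{S}_n}
\newcommand\Fl{{\rm Fl}}
\newcommand\pr{{\rm pr}}
\newcommand\wt{{\rm wt}}
\newcommand\Grass{{\rm Grass}}
\newcommand\xt{[\![t]\!]}
\newcommand\xT{(\!(t)\!)}
\newcommand\lto{\longrightarrow}
\newcommand\up[1]{\lceil #1\rceil}
\newcommand\qed{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
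\newtheorem{kor}[thm]{Corollary}

\begin{document}

\title{A simpler proof of the flatness\\ of symplectic local models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Siegel modular variety with parahoric level structure at $p$ usually
has bad reduction. Its singularities are those of the local model of
Rapoport and Zink \cite{RZ}, a projective scheme over a discrete
valuation ring which parametrizes selfdual families of subspaces in a
chain of lattices. Rapoport and Zink conjectured that this scheme is
flat. Special cases are due to Chai and Norman \cite{CN}, de Jong
\cite{dJ}, and Deligne and Pappas \cite{DP}. The general case was
settled by G\"ortz \cite{G2}, who also showed that the special fibre is
reduced and that its irreducible components are normal with rational
singularities. We give a simpler proof of his theorem, for all
parahoric levels and all $p$, including $p=2$.

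The proof in \cite{G2} combines Frobenius splittings with three
substantial results. The first is Faltings' theorem \cite{F} that all
Schubert varieties in the affine flag variety are normal. The proof
given there constructs an ind-scheme of normalizations over $\Z$ and
reduces to Kac-Moody theory in characteristic $0$. The second is de
Concini's basis of doubly symplectic standard tableaux \cite{dC}. The
third is the theorem of Kottwitz and Rapoport \cite{KR} on admissible
and permissible alcoves. Louren\c{c}o \cite{L} has since given another
proof of the normality theorem, by means of distributions. There is
also a general theory of local models, based on the normality theorem
and the coherence conjecture; see \cite{Z}, \cite{PZ}, and \cite{HR},
\cite{HSY} for the Cohen-Macaulay property. Those models are flat by
construction, so the flatness of the moduli scheme of \cite{RZ} remains
a separate question.

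We use none of the three results, and none of this later theory. Three
short arguments take their place.

First, for a maximal parahoric level, a one-parameter subgroup
degenerates the special fibre to the Schubert variety of the staircase
partition in an ordinary Grassmannian. So this special fibre is
integral and normal, and it gives us \emph{one} normal Schubert variety
$X$ in the affine flag variety.

Second, we never leave $X$. Inside $X$, the other special fibres are
described by conditions of the form $L_b\subseteq E_a$, where $L$ is a
varying lattice chain and $E$ is the standard one. We show that every
such condition defines a reduced subscheme, by imposing it one equation
at a time. Each equation is a matrix entry, which is multilinear in the
coordinates of a Demazure variety and therefore has only simple zeros.
This is the main point of the paper. It is what makes Faltings' theorem
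unnecessary, since we have no need to split a Schubert variety large
enough to contain the models for several maximal parahoric levels.

Third, by exchanging values of a permutation we see that every
irreducible component of the special fibre is the closure of the orbit
of a point which visibly lifts to the generic fibre.

Besides general algebraic geometry, we quote the Bruhat decomposition
and the description of the Bruhat order by rank functions, four general
facts on Frobenius splittings, and the classical theorem on Schubert
varieties in Grassmannians. All of these are stated where they are
used.

The closest earlier work, apart from \cite{G2}, is G\"ortz's treatment
of $GL_n$ in \cite{G1}. It also works inside one normal Schubert
variety, and takes the reducedness of the subschemes to be intersected
from the theory of circular complexes. The embedding into the affine
flag variety and the deduction of flatness from reducedness are taken
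from these two papers. Section \ref{flag} contains nothing new: its
arguments go back to Mehta, Ramanathan, Srinivas and Mathieu
(\cite{MR}, \cite{MS}, \cite{M}), and appear in similar form in
\cite{G1}. The linear relations in section \ref{staircase} are those
used to straighten symplectic tableaux (\cite{dC}, \cite{Be}), and a
degeneration of the ordinary symplectic flag variety to a Schubert
variety of type $A$ was found by Makedonskyi and Makhlin \cite{MM}.
Cutting by one matrix entry at a time is an idea of Hochster and Eagon
\cite{HE}, although their induction runs in the opposite direction.
Lemma \ref{join} resembles Deodhar's lemma on lifts to a coset
\cite{De}, and lemma \ref{maximal} is the part of \cite{KR} that we
need, proved directly.

Section \ref{statement} states the theorem and outlines the proof.
Section \ref{flag} collects the background on Schubert varieties,
section \ref{staircase} contains the degeneration, and section
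\ref{proof} contains the other two arguments.

\section{The local model and the main theorem}
\label{statement}

Let $O$ be a complete discrete valuation ring with uniformizer $\pi$,
fraction field $K$, and perfect residue field of characteristic $p>0$.
Let $k$ be an algebraic closure of the residue field. Fix $r\ge1$ and
put $n=2r$. All congruences between integers are modulo $n$.

Let $e_1,\dots,e_n$ be the standard basis of $K^n$. We use the
alternating form with $\langle e_c,e_{n+1-c}\rangle=1$ for
$1\le c\le r$, and $\langle e_c,e_d\rangle=0$ for $1\le c,d\le n$,
$c+d\ne n+1$. Define $e_c$ for all $c\in\Z$ by $e_{c+n}=\pi^{-1}e_c$,
and put
$$ \Lambda_i=Oe_{i+1}\oplus\dots\oplus Oe_{i+n},\qquad i\in\Z. $$
Then $\Lambda_i\subset\Lambda_{i+1}$ and $\pi\Lambda_i=\Lambda_{i-n}$,
and the form identifies $\Lambda_{-i}$ with the dual of $\Lambda_i$.

Let $I\subseteq\Z$ be a non-empty set with $I=-I=I+n$. (In \cite{G2}
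it is recorded by its intersection with $\{0,\dots,n-1\}$.) The
\emph{local model} $\M_I$ is the projective $O$-scheme whose points
over an $O$-algebra $R$ are the families $(\cF_i)_{i\in I}$ of direct
summands $\cF_i\subset\Lambda_i\otimes R$ of rank $r$ such that
\begin{itemize}
\item $\Lambda_i\otimes R\to\Lambda_{i'}\otimes R$ maps $\cF_i$ into
$\cF_{i'}$ for $i<i'$;
\item the isomorphism $\pi\colon\Lambda_i\to\Lambda_{i-n}$ identifies
$\cF_i$ with $\cF_{i-n}$;
\item $\cF_{-i}=\cF_i^\perp$.
\end{itemize}
Its generic fibre is the Lagrangian Grassmannian of $K^n$, of dimension
$r(r+1)/2$. We write $\Ms_I=\M_I\otimes_Ok$ for the special fibre.

A variety $Y$ has \emph{rational singularities} if there is a proper
birational morphism $\rho\colon D\to Y$ with $D$ smooth,
$R\rho_*\cO_D=\cO_Y$, and $R^l\rho_*\omega_D=0$ for $l>0$. By
Grothendieck duality, $Y$ is then Cohen-Macaulay.

\begin{thm}[G\"ortz] \label{mainthm}
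The scheme $\M_I$ is flat over $O$, and $\Ms_I$ is reduced. Every
irreducible component of $\Ms_I$ is normal and has rational
singularities, hence is Cohen-Macaulay.
\end{thm}

\noindent Outline of the proof. Choose $i_0\in I$ with
$0\le i_0\le r$, and put $I_0=\pm i_0+n\Z$. There are three steps.
\begin{itemize}
\item The scheme $\Ms_{I_0}$ is integral and normal (section
\ref{staircase}). A flag bundle over it is a normal Schubert variety
$X$.
\item A flag bundle over $\Ms_I$ is a reduced union of Schubert
varieties in $X$ (section \ref{inclusions}). This gives the assertions
about the special fibre (section \ref{components}).
\item A dense set of points of $\Ms_I$ lifts to the generic fibre
(section \ref{lifting}). This gives flatness.
\end{itemize}

\noindent{\bf Remarks.} i) Flatness can be checked after a faithfully
flat extension of $O$, so we assume from now on that the residue field
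is $k$. The resolutions constructed below are defined over $\F_p$.
Hence the assertions about the special fibre also hold over the
original residue field.

ii) If $I$ contains $0$ or $r$, we can take $\Ms_{I_0}$ to be a
Lagrangian Grassmannian, and section \ref{staircase} is not needed.

\section{Schubert varieties in the space of lattice chains}
\label{flag}

\subsection{Definitions}

For a $k$-algebra $R$, define $e_c\in R\xT^n$ and the form
$\langle\, ,\rangle$ as above, with $t$ in place of $\pi$. Let $E_a$ be
the $R\xt$-module generated by the $e_c$ with $c\le a$. We take
orthogonal complements with respect to the constant term of the form,
so that $E_a^\perp=E_{n-a}$.

\begin{Def}
A chain over $R$ is a family $L=(L_j)_{j\in\Z}$ of $R$-submodules of
$R\xT^n$ with
$$ L_j\subset L_{j+1},\qquad tL_j=L_{j-n},\qquad L_j^\perp=L_{n-j}, $$
such that, for some $N$, each $L_j$ is the inverse image of a direct
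summand of rank $N$ of $E_{j+N}/E_{j-N}$.
\end{Def}

For fixed $N$ the chains form a projective scheme. The union of these
schemes is the affine flag variety $\Fl$. For $0\le j\le r$, the chains
which agree with a given $L$ at all indices $\not\equiv\pm j$ form the
projective line $\PP(L_{j+1}/L_{j-1})$. We call it the \emph{$j$-line}
through $L$.

Let $\Wt$ be the group of permutations $z$ of $\Z$ with $z(c+n)=z(c)+n$
and $\sum_{c=1}^n(z(c)-c)=0$. The \emph{rank function} of $z$ is
$$ z[\mu,\nu]=\#\{c\le\mu;\ z(c)>\nu\}
   =\mu-\nu+\#\{c>\mu;\ z(c)\le\nu\}. $$
It determines $z$, it is invariant under translation by $(n,n)$, and it
is at least $\max(0,\mu-\nu)$. We write $z\le z'$ if
$z[\mu,\nu]\le z'[\mu,\nu]$ for all $\mu,\nu$. This implies
$\max_c(z(c)-c)\le\max_c(z'(c)-c)$, so only finitely many elements lie
below a given one.

Suppose that $b<c$, $b\not\equiv c$ and $z(b)<z(c)$. Let $z'$ arise
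from $z$ by \emph{exchanging the values at $b$ and $c$}, by which we
mean at $b+ln$ and $c+ln$ for all $l\in\Z$. Then
\begin{equation} \label{exchange}
 z'[\mu,\nu]=z[\mu,\nu]+\#\{l\in\Z;\ (\mu+ln,\nu+ln)\in
 [b,c)\times[z(b),z(c))\}.
\end{equation}
In particular $z'>z$.

Put $z^*(c)=1-z(1-c)$. Since $z^*[\mu,\nu]=z[-\mu,-\nu]+\mu-\nu$, the
involution $z\mapsto z^*$ preserves the order. Its fixed group $W$ is
the affine Weyl group of $Sp_{2r}$. The simple reflection $s_j$,
$0\le j\le r$, interchanges $c$ and $c+1$ for all $c\equiv\pm j$. For
$w\in W$ let $wE$ be the chain whose $j$-th member is generated by the
$e_{w(c)}$ with $c\le j$. Let $B\subset Sp_{2r}(k\xT)$ be the
stabilizer of $E$, and let $C_w$ be the $B$-orbit of $wE$. Its closure
$X_w$ is a \emph{Schubert variety}. Orbits, Schubert varieties and
their unions carry the reduced structure. For $L\in C_w$ we have
$$ \dim L_\mu/(L_\mu\cap E_\nu)=w[\mu,\nu]. $$

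We use the following standard facts. The first two express the Bruhat
decomposition \cite{IM}; for its translation into chains see the
appendix to chapter 3 of \cite{RZ}. For the third see \cite{BB},
theorems 8.3.7 and 8.4.8. (The permutations used there for type
$\widetilde C$ have one additional fixed point in each period. Deleting
it does not affect the comparison of rank functions.)
\begin{itemize}
\item[(B1)] $\Fl(k)$ is the disjoint union of the $C_w$. The subgroup
generated by the root elements $x_\alpha(\zeta t^l)$, $\zeta\in k$,
which lie in $B$ acts transitively on each $C_w$.
\item[(B2)] If $w<ws_j$, that is, if $w(j)<w(j+1)$, then a $j$-line
which meets $C_w\cup C_{ws_j}$ has one point in $C_w$ and all its other
points in $C_{ws_j}$.
\item[(B3)] The restriction of $\le$ to $W$ is the Bruhat order.
\end{itemize}
Finally, if $w$ is increasing on an interval $(j,j']$, then
\begin{equation} \label{recover}
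 L_c=L_j+(L_{j'}\cap E_{w(c)})\qquad\text{for } L\in C_w,\ j<c<j'.
\end{equation}
Indeed, this holds for $wE$, and both sides are $B$-equivariant.

\subsection{Demazure varieties}

Choose a reduced expression $w=s_{j_1}\cdots s_{j_\ell}$. The
\emph{Demazure variety} $D_w$ parametrizes sequences of chains
$E=L^0,L^1,\dots,L^\ell$ such that $L^h$ lies on the $j_h$-line through
$L^{h-1}$. It is a tower of $\ell$ bundles of projective lines. Let
$Z_h$ be the prime divisor where $L^h=L^{h-1}$, let $D_w^\circ$ be the
complement of the $Z_h$, and let $\psi\colon D_w\to\Fl$ send a sequence
to $L^\ell$.

The root group of the negative of the $j$-th simple affine root
consists of the matrices $1+\zeta N_j$, where $N_je_c=\pm e_{c+1}$ for
$c\equiv\pm j$, and $N_je_c=0$ otherwise. It parametrizes an open
neighbourhood of $E$ in the $j$-line through $E$. Hence
\begin{equation} \label{chart}
 L^h=(1+\zeta_1N_{j_1})\cdots(1+\zeta_hN_{j_h})E
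\end{equation}
defines an open chart $\A^\ell\subset D_w$, in which $Z_h$ is the
hyperplane $\zeta_h=0$.

For $\ell>0$ put $j=j_\ell$ and $w'=ws_j$. Let $\widehat X$ be the
variety of pairs $(L',L)$ on a common $j$-line with $L'\in X_{w'}$. It
is a $\PP^1$-bundle over $X_{w'}$. As $\psi(D_{w'})=X_{w'}$ by part i)
of the next lemma, $\psi$ factors as
\begin{equation} \label{factor}
 D_w=D_{w'}\times_{X_{w'}}\widehat X\stackrel{\alpha}{\lto}\widehat X
 \stackrel{\beta}{\lto}X_w,\qquad \beta(L',L)=L.
\end{equation}

\begin{lem} \label{demazure}
i) The image of $\psi$ is $X_w=\bigcup_{v\le w}C_v$, and $\psi$ maps
$D_w^\circ$ isomorphically onto $C_w$. Each $X_v$ with $v<w$ is the
image of an intersection of divisors $Z_h$.

ii) The fibres of $\psi$ are connected.

iii) There is a section $\sigma$ of $\omega_{D_w}^{-1}$ with divisor
$Z_1+\dots+Z_\ell+Z'$, where $Z'$ is effective and does not contain the
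origin of the chart (\ref{chart}).
\end{lem}

{\em Proof.} i) By (B2) and the subword description of the Bruhat
order, $\psi$ has image $\bigcup_{v\le w}C_v$ and maps $D_w^\circ$
bijectively onto $C_w$. The inverse is a morphism, because
(\ref{recover}) expresses $L^{h-1}$ in terms of $L^h$ by sums and
intersections of constant rank. For the last assertion, choose a
reduced subword for $v$ and intersect the $Z_h$ belonging to the
omitted letters.

ii) The fibres of $\alpha$ are connected by induction. A fibre of
$\beta$ is the intersection of a $j$-line with $X_{w'}$. By (B2) and i)
it is a point or the whole line. Both maps are proper and surjective,
so the claim follows.

iii) Put $\cN(L)=\bigotimes_{j=0}^r\det(L_j/E_{-N})^{-1}$ for large
$N$. This line bundle is generated by products of Pl\"ucker
coordinates. At the $h$-th stage of the tower, with $j=j_h$, the chains
$L^{h-1}$ and $L^h$ give line subbundles $P$ and $P'$ of the rank two
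bundle $H=L^h_{j+1}/L^h_{j-1}$. We have $\cO(Z_h)=P'^{-1}\otimes H/P$,
so the relative tangent bundle is
$$ P'^{-1}\otimes H/P'\cong\cO(Z_h)\otimes P\otimes P'^{-1}
   \cong\cO(Z_h)\otimes\cN(L^h)\otimes\cN(L^{h-1})^{-1}. $$
Taking the product over $h$ gives
$\omega_{D_w}^{-1}\cong\cO(\sum Z_h)\otimes\psi^*\cN$. Now choose a
section of $\cN$ which does not vanish at $E$. \qed

\subsection{Subvarieties of a normal Schubert variety}

A \emph{splitting} of a $k$-scheme $D$ is an $\cO_D$-linear left
inverse $\varphi$ of the Frobenius map $\cO_D\to F_*\cO_D$. A closed
subscheme is \emph{compatible} if $\varphi$ preserves its ideal; it is
then split as well. We need four general facts.
\begin{itemize}
\item[(F1)] Let $D$ be a smooth projective variety of dimension $\ell$.
Let $\sigma$ be a section of $\omega_D^{-1}$ with divisor
$Z_1+\dots+Z_\ell+Z'$, where the prime divisors $Z_h$ meet
transversally at a point outside the effective divisor $Z'$. Then a
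scalar multiple of $\sigma^{p-1}$ defines a splitting for which all
$Z_h$ are compatible (\cite{MR}, proposition 8).
\item[(F2)] If $\psi\colon D\to X$ is a proper morphism of varieties
with $\psi_*\cO_D=\cO_X$, then a splitting of $D$ induces one of $X$,
and images of compatible subschemes are compatible (\cite{BK}, 1.1.8).
\item[(F3)] Finite unions and scheme-theoretic intersections of
compatible subschemes are compatible. A split scheme is reduced. A
finite, birational and bijective morphism from a variety to a split
variety is an isomorphism (\cite{BK}, 1.2.1 and 1.2.5).
\item[(F4)] Let $D$ and $\sigma$ be as in (F1). If $\rho\colon D\to Y$
is proper and birational, and $\sigma$ vanishes on the exceptional
locus of $\rho$, then $R^l\rho_*\omega_D=0$ for $l>0$ (\cite{MvK},
theorem 1.2).
\end{itemize}

\begin{stz} \label{split}
Let $X$ be a Schubert variety which is normal.

i) Scheme-theoretic intersections of unions of Schubert varieties in
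$X$ are reduced.

ii) Every Schubert variety $X_w\subseteq X$ is normal, and
$R\psi_*\cO_{D_w}=\cO_{X_w}$.
\end{stz}

{\em Proof.} By lemma \ref{demazure} and (F1), a Demazure variety of
$X$ is split compatibly with all $Z_h$. Since $X$ is normal, (F2)
applies. So $X$ has a splitting for which all its Schubert subvarieties
are compatible, and i) follows from (F3).

The map $\psi\colon D_w\to X_w$ factors through the normalization of
$X_w$ and has connected fibres. Thus the normalization map is
bijective, and by (F3) it is an isomorphism. Now consider
(\ref{factor}). By induction and flat base change,
$R\alpha_*\cO=\cO$. By normality, $\beta_*\cO=\cO$. Finally,
$\widehat X$ is a closed subscheme of the $\PP^1$-bundle of $j$-lines
over $X_w$. For such a bundle $R^1$ vanishes on the structure sheaf,
and $R^l$ vanishes on all coherent sheaves for $l\ge2$. Hence
$R^l\beta_*\cO=0$ for $l>0$. \qed

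\section{Degeneration to the staircase Schubert variety}
\label{staircase}

Let $V$ be a $k$-vector space with basis $v_1,\dots,v_n$ and dual basis
$\xi_1,\dots,\xi_n$. Let $\cF$ be the universal subspace on the
Grassmannian $\Grass_r(V)$. For a subset $S\subset\{1,\dots,n\}$ with
$r$ elements we have the Pl\"ucker coordinate
$p_S=\bigwedge_{s\in S}\xi_s|_\cF$. Under the isomorphism
$\det\cF^*\cong\det(V/\cF)$ it becomes $\pm\bigwedge_{s\notin S}v_s$.
Call $S$ \emph{bad} if $\#(S\cap[1,2h])<h$ for some $h\le r$, and let
$\Omega$ be the closed subscheme where $p_S=0$ for all bad $S$.

By the classical theorem of Hodge, Hochster, Laksov and Musili, a
Schubert variety in a Grassmannian is normal, and is defined as a
scheme by the Pl\"ucker coordinates which vanish on it (\cite{BV},
sections 5 and 6). Thus $\Omega$ is the Schubert variety
$$ \{\cF;\ \dim(\cF\cap\langle v_1,\dots,v_{2h}\rangle)\ge h
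   \text{ for } h=1,\dots,r\}. $$
It is integral and normal, of dimension $\sum_h(2h-h)=r(r+1)/2$.

\begin{stz} \label{degeneration}
Let $0\le i\le r$ and $I_0=\pm i+n\Z$. Then $\Ms_{I_0}$ has a flat
degeneration to $\Omega$. In particular, it is integral and normal.
\end{stz}

{\em Proof.} A point of $\Ms_{I_0}$ is determined by $\cF=\cF_i$, so
$\Ms_{I_0}$ is a closed subscheme of $\Grass_r(V)$, where
$V=\Lambda_i\otimes k$. Since $\cF_i$ maps into $\cF_{n-i}$, the form
$\pi\langle\, ,\rangle$ on $\Lambda_i$ vanishes on $\cF$. Since
$\cF_{-i}$ maps into $\cF_i$, the form $\langle\, ,\rangle$ on
$\Lambda_{-i}$ vanishes on $\cF_{-i}=(V/\cF)^*$.

Put $m=r-i$, and arrange the basis $e_{i+1},\dots,e_{i+n}$ of $V$ in
pairs $(v_{2g-1},v_{2g})$, $1\le g\le r$. The first $m$ pairs are the
$(e_c,e_d)$ with $c+d=n+1$, and the other $i$ pairs are those with
$c+d=2n+1$. With suitable signs, the two conditions read
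\begin{equation} \label{two}
 \sum_{g>m}\xi_{2g-1}\wedge\xi_{2g}=0\ \text{ in }
 \textstyle\bigwedge^2\cF^*,\qquad
 \displaystyle\sum_{g\le m}v_{2g-1}\wedge v_{2g}=0\ \text{ in }
 \textstyle\bigwedge^2(V/\cF).
\end{equation}
Give both vectors of the $g$-th pair the weight $\gamma_g$, where
$\gamma_g=2^g$ for $g\le m$ and $\gamma_g=-2^{r-g}$ for $g>m$. Let
$\wt(S)$ be the sum of the weights of the $v_s$, $s\in S$.

\medskip
{\em Claim. If $S$ is bad, then on the scheme $\Ms_{I_0}$ the
coordinate $p_S$ is a linear combination of coordinates $p_{S'}$ with
$\wt(S')<\wt(S)$.}
\medskip

Let $y_g$ be finitely many decomposable elements of degree $2$ in the
exterior algebra of a free module over any commutative ring. Their
$d$-th elementary symmetric function depends only on their sum $y$,
because its coordinates are the Pfaffians of order $2d$ of $y$. (This
is a polynomial identity over $\Z$, and over $\Q$ both sides equal
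$y^d/d!$.) Suppose that $\sum y_g=0$, and let $P$ be a set of indices.
The families $(y_g)_{g\in P}$ and $(-y_g)_{g\notin P}$ have the same
sum, so
\begin{equation} \label{pfaff}
 \prod_{g\in P}y_g=(-1)^{\#P}
 \sum_{P'\cap P=\emptyset,\ \#P'=\#P}\ \prod_{g\in P'}y_g.
\end{equation}

Call $g$ \emph{full} if $S$ contains both $2g-1$ and $2g$, and
\emph{empty} if it contains neither. Choose $h$ with
$\#(S\cap[1,2h])<h$. Among the $g\le h$ there are more empty than full
ones, and among the $g>h$ there are more full than empty ones.

Suppose that $h\ge m$. Apply (\ref{pfaff}) to the first equation in
(\ref{two}), with $P$ the set of full $g>h$, and multiply by the
remaining factors $\xi_s$ of $p_S$. We get $p_S=\sum\pm p_{S'}$, where
$S'$ arises from $S$ by emptying $P$ and filling a set
$P'\subseteq(m,r]$ of equally many empty pairs. Such a $P'$ must
contain some $g\le h$. Therefore
$\sum_{P'}\gamma_g\le-2^{r-h}<\sum_P\gamma_g$, and $\wt(S')<\wt(S)$.

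Suppose that $h<m$. Use the second equation in (\ref{two}), the formula
$p_S=\pm\bigwedge_{s\notin S}v_s$, and the set $P$ of empty $g\le h$.
Now $S'$ arises by filling $P$ and emptying a set $P'\subseteq[1,m]$ of
equally many full pairs. Such a $P'$ contains some $g>h$. Therefore
$\sum_P\gamma_g<2^{h+1}\le\sum_{P'}\gamma_g$, and again
$\wt(S')<\wt(S)$. This proves the claim.

Let $\tau\in\G_m$ act on $V$ with the chosen weights. Let
$\cY\subset\Grass_r(V)\times\A^1$ be the scheme-theoretic closure of
the family of translates $\tau\cdot\Ms_{I_0}$. It is flat and
projective over $\A^1$. For bad $S$, the claim gives an equation
$$ p_S=\sum\pm\,\tau^{\wt(S)-\wt(S')}p_{S'} $$
on $\cY$, with positive exponents. So the fibre $\cY_0$ is a closed
subscheme of $\Omega$. On the other hand
$\dim\cY_0=\dim\Ms_{I_0}\ge r(r+1)/2$, by semicontinuity of the fibre
dimension for the proper $O$-scheme $\M_{I_0}$. As $\Omega$ is integral
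of this dimension, $\cY_0=\Omega$. In a flat projective family, the set
of points with geometrically integral and normal fibre is open
(\cite{EGA}, 12.2.4). All fibres over $\tau\in k^\times$ are isomorphic
to $\Ms_{I_0}$, and the proposition follows. \qed

\section{Proof of the main theorem}
\label{proof}

Identify $\Lambda_i\otimes k$ with $E_{i+n}/E_i$ by means of the $e_c$.
This respects the transition maps, the periodicity and the pairings.
Put $J=I+r$, so that $J=-J=J+n$. To a point $(\cF_i)$ of $\Ms_I$ we
attach the inverse images $L_{i+r}\subset E_{i+n}$ of the $\cF_i$. This
identifies $\Ms_I$ with the scheme of partial chains $(L_j)_{j\in J}$
such that $E_{j-r}\subseteq L_j\subseteq E_{j+r}$ for all $j\in J$. The
inclusions on the left follow from those on the right by duality. We
obtain a closed subscheme
$$ \Mt_I=\{L\in\Fl;\ L_j\subseteq E_{j+r}\text{ for all } j\in J\} $$
and a forgetful morphism $\pr\colon\Mt_I\to\Ms_I$.

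This morphism is a tower of projective bundles. Indeed, let $j<j'$ be
consecutive indices of a partial chain, with $j'>j+1$. To add the
indices $\equiv\pm(j+1)$, one chooses a line in $L_{j'}/L_j$, and
duality and periodicity determine the rest. A condition could arise
only if $j+j'\equiv0$. In that case the line has to be isotropic for an
alternating form on $L_{j'}/L_j$, which is automatic.

Let $I_0\subseteq I$ be as in section \ref{statement}, and put
$$ X=\Mt_{I_0}. $$
By proposition \ref{degeneration}, $X$ is integral and normal. It is a
union of finitely many cells $C_w$, so it is a Schubert variety, and
proposition \ref{split} applies to it.

\subsection{Subschemes defined by inclusions}
\label{inclusions}

For $a,b\in\Z$ let $X(b,a)$ be the closed subscheme of $X$ where
$L_b\subseteq E_a$.

\begin{thm} \label{reduced}
All the schemes $X(b,a)$ are reduced, and hence are unions of Schubert
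varieties.
\end{thm}

We shall cut a union of Schubert varieties by one equation. An equation
can have a reduced zero scheme on each component without having one on
the union, as $\xi+\eta$ does on the curve $\xi\eta=0$. The following
lemma will exclude this. Put
$$ A(b,a)=\{u\in W;\ C_u\subseteq X,\ u(b)=a,\
   u(c)<a\text{ for all } c<b\}. $$

\begin{lem} \label{join}
Let $u_1,u_2\in A(b,a)$, and let $v\in W$ with $v\le u_1,u_2$. Then
there is $u\in A(b,a)$ with $v\le u\le u_1,u_2$.
\end{lem}

{\em Proof.} Choose $j\in I_0+r$ with $b\le j<b+n$. On $X$ we have
$E_{j-r}\subseteq L_j\subseteq E_{j+r}$; in particular
$a=u_1(b)\le j+r$. Let $\Sigma$ be the finite set of all $z\in\Wt$ with
$z\le u_1$ or $z\le u_2$. Every $z\in\Sigma$ satisfies
\begin{equation} \label{minimal}
 z[b-1,a-1]=z[b,a]=0,\qquad z[j,\nu]=j-\nu\ \text{ for }\nu\le j-r,
\end{equation}
because $u_1$ and $u_2$ do, and these values are the smallest possible.
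The set
$$ Q=\{y\in\Sigma;\ y\ge v,\ y(b)=y^*(b)=a\} $$
contains $u_1$ and $u_2$ and is stable under $*$. Among the lower
bounds of $Q$ in $\Wt$ which are $\ge v$, let $z$ be a maximal one. It
lies in $\Sigma$.

It suffices to show that $z(b)=a$. For then the same holds for $z^*$,
which is also a maximal lower bound. So $z$ lies in $Q$ and is its
least element. Hence $z=z^*$, and we can take $u=z$.

Suppose that $z(b)\ne a$. By (\ref{minimal}) we have $z(b)<a$ and
$z^{-1}(a)>b$. Let $c>b$ be the least integer with $z(b)<z(c)\le a$,
and put $\Delta=[b,c)\times[z(b),z(c))$. For $y\in\Sigma$ and
$(\mu,\nu)\in\Delta$ we have, since $y[b-1,a]=0$,
$$ y[\mu,\nu]=y[b-1,\nu]+y[\mu,a]+\#\{d\in[b,\mu];\ \nu<y(d)\le a\}. $$
The last term is zero for $y=z$, by the choice of $c$. It is positive
for $y\in Q$, because $d=b$ is counted. As $z$ is a lower bound of $Q$,
we conclude that
\begin{equation} \label{slack}
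 z[\mu,\nu]<y[\mu,\nu]\qquad\text{for all } y\in Q,\
 (\mu,\nu)\in\Delta.
\end{equation}

One side of $\Delta$ has length less than $n$. Indeed, if $z(b)>j-r$,
then $z(c)-z(b)<n$, because $z(c)\le a\le j+r$. If $z(b)\le j-r$, then
$(j,z(b))\notin\Delta$ by (\ref{minimal}) and (\ref{slack}), and so
$c\le j<b+n$.

It follows that $b\not\equiv c$, and that the translates of $\Delta$ by
the multiples of $(n,n)$ are disjoint. Let $z'$ arise from $z$ by
exchanging the values at $b$ and $c$. By (\ref{exchange}) and
(\ref{slack}), $z'$ is a lower bound of $Q$ with $z'>z$. This is a
contradiction. \qed

{\em Proof of theorem \ref{reduced}.} If $a-b$ is large, then
$X(b,a)=X$. We use descending induction on $a-b$. So assume that
$X(b,a)$ and $X(b-1,a-1)$ are reduced; we show that $X(b,a-1)$ is
reduced. The first two schemes are $B$-stable, hence unions of Schubert
varieties. By proposition \ref{split},
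$$ Y=X(b,a)\cap X(b-1,a-1) $$
is reduced. On $Y$ there is a natural map of line bundles
$$ x\colon L_b/L_{b-1}\lto E_a/E_{a-1}, $$
and $X(b,a-1)$ is its zero scheme. The set where $x\ne0$ is the union
of the cells $C_u$ with $u\in A=A(b,a)$.

Let $U\subseteq Y$ be an affine open subset on which the line bundles
are trivial, so that $x$ is a function. Let $g$ be a function on $U$
which vanishes at the zeros of $x$. We must show that $x$ divides $g$.

First let $u\in A$. The pull-back of $x$ to $D_u$ has no zero on
$D_u^\circ$. On the chart (\ref{chart}) it is the coefficient of $e_a$
in
$$ (1+\zeta_1N_{j_1})\cdots(1+\zeta_\ell N_{j_\ell})\,e_b. $$
This polynomial has degree at most one in each $\zeta_h$, so it
vanishes to order at most one along each $Z_h$. Therefore $g/x$ is
regular on the smooth scheme $\psi^{-1}(U)$. Since
$\psi_*\cO_{D_u}=\cO_{X_u}$ by proposition \ref{split}, there is a
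function $f_u$ on $X_u\cap U$ with $g=xf_u$.

Next we glue the $f_u$, one at a time. Suppose that $g=xf'$ on
$Y'\cap U$, where $Y'$ is a union of some of the $X_{u'}$, $u'\in A$,
and let $u\in A$. The scheme $Y'\cap X_u$ is reduced by proposition
\ref{split}. By lemma \ref{join} it is a union of varieties $X_{u''}$
with $u''\in A$, so $x$ is not a zero divisor on it. Hence $f'$ and
$f_u$ agree on the scheme-theoretic intersection $Y'\cap X_u\cap U$,
and they glue to a function on $(Y'\cup X_u)\cap U$.

We obtain a function on $\bigcup_{u\in A}X_u\cap U$, which we extend to
a function $f$ on $U$. Then $g-xf$ vanishes on this union. It also
vanishes at all other points of $U$, where $x=g=0$. Since $U$ is
reduced, $g=xf$. \qed

\begin{kor} \label{fibre}
The schemes $\Mt_I$ and $\Ms_I$ are reduced.
\end{kor}

{\em Proof.} We have $\Mt_I=\bigcap_{j\in J}X(j,j+r)$, which is reduced
by theorem \ref{reduced} and proposition \ref{split}. The morphism
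$\pr$ is faithfully flat. \qed

\subsection{The irreducible components}
\label{components}

Let $Y$ be an irreducible component of $\Ms_I$. Then $\pr^{-1}(Y)$ is
an irreducible component of $\Mt_I$, so it is a Schubert variety
$X_w\subseteq X$. It is normal by proposition \ref{split}, and
$X_w\to Y$ is a tower of projective bundles. Hence $Y$ is normal.

Let $W'\subset W$ be generated by the $s_j$ with $j\notin J$, and let
$v$ be the shortest element of $wW'$. Extend a reduced expression for
$v$ to one for $w$ by letters from $W'$. The additional letters do not
change the lattices $L_j$, $j\in J$, so we have a commutative diagram
$$ \begin{array}{ccc}
 D_w & \stackrel{\psi}{\lto} & X_w\\
 \downarrow & & \downarrow\\
 D_v & \stackrel{\rho}{\lto} & Y.
\end{array} $$
Both vertical maps are towers of projective bundles, and
$R\psi_*\cO=\cO$. It follows that $R\rho_*\cO_{D_v}=\cO_Y$.

The orbit $\pr(C_v)=\pr(C_w)$ is open and dense in $Y$. The permutation
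$v$ is increasing on $(j,j']$ for any two consecutive elements $j<j'$
of $J$. So (\ref{recover}) gives an inverse of $C_v\to\pr(C_v)$, and
$\rho$ is an open immersion on $D_v^\circ$. Thus $\rho$ is birational,
and its exceptional locus lies in $\bigcup Z_h$. By lemma
\ref{demazure} iii) and (F4), $R^l\rho_*\omega_{D_v}=0$ for $l>0$.
Hence $Y$ has rational singularities.

\subsection{Lifting a dense set of points}
\label{lifting}

\begin{lem} \label{maximal}
Let $X_w$ be an irreducible component of $\Mt_I$. Then there is a set
$T=T+n$ of integers such that the point $\pr(wE)$ is given by
\begin{equation} \label{constant}
 \cF_i=\langle e_d;\ d\in T,\ i<d\le i+n\rangle,\qquad i\in I.
\end{equation}
\end{lem}

{\em Proof.} Put $f(c)=w(c+r)$, so that $f(1-c)=n+1-f(c)$. At the point
$\pr(wE)$, the space $\cF_i$ is spanned by the images of the
$e_{f(c)}$ with $c\le i$. Let $\up{c}$ be the least element of $I$
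which is $\ge c$. The condition $C_w\subseteq\Mt_I$ says that
\begin{equation} \label{perm}
 \up{c}\le\up{f(c)}\le\up{c}+n
\end{equation}
for all $c$. Since $I=-I$, condition (\ref{perm}) for $c$ is equivalent
to the same condition for $1-c$. Call $c$ \emph{inner} if both
inequalities are strict. If no integer is inner, then (\ref{constant})
holds with $T=\{f(c);\ \up{f(c)}=\up{c}+n\}$.

Suppose that $b$ is inner. Let $P\subseteq\Z/n\Z$ be the image of
$\{c;\ \up{c}=\up{f(b)}\}$. The permutation of $\Z/n\Z$ induced by $f$
moves $b$ from outside $P$ into $P$, so it moves some element of $P$
out of $P$. In other words, there is an inner $c$ with
$\up{c}=\up{f(b)}$. As $b$ and $c$ are inner,
$$ b<c<b+n,\qquad f(b)<f(c)<f(b+n). $$
If $\up{f(c)}\le\up{b}+n$, put $(c_1,c_2)=(b,c)$. Otherwise put
$(c_1,c_2)=(c,b+n)$. In both cases
$$ \up{c_1}\le\up{c_2}\le\up{f(c_1)}\le\up{f(c_2)}\le\up{c_1}+n, $$
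so exchanging the values of $f$ at $c_1$ and $c_2$ preserves
(\ref{perm}). If $c_1+c_2\equiv1$, it also preserves the symmetry of
$f$. If not, then $c_1,c_2,1-c_1,1-c_2$ are pairwise incongruent, and
we restore the symmetry by exchanging the values at $1-c_2$ and $1-c_1$
as well. In either case we obtain $w'\in W$ with
$C_{w'}\subseteq\Mt_I$, and $w'>w$ by (\ref{exchange}). This
contradicts the assumption that $X_w$ is a component. \qed

Formula (\ref{constant}) also defines a point of $\M_I(O)$. Indeed,
these submodules are compatible with the transition maps and the
periodicity. The duality condition says, over $O$ as over $k$, that $T$
contains exactly one of $d$ and $n+1-d$ for each $d$.

A root element $x_\alpha(\zeta t^l)\in B$ acts on all
$\Lambda_i\otimes k$ in the same way as $x_\alpha(\tilde\zeta\pi^l)$,
where $\tilde\zeta\in O$ lifts $\zeta$. The latter matrix is symplectic
and stabilizes every $\Lambda_i$, so it acts on $\M_I$. By (B1), all
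$k$-points of $\pr(C_w)$ therefore lift to $\M_I(O)$. As $X_w$ runs
through the components of $\Mt_I$, these points form a dense subset of
$\Ms_I$.

Let $\cT\subset\cO_{\M_I}$ be the ideal of sections killed by a power
of $\pi$. It defines an $O$-flat closed subscheme $\M'$, through which
every $O$-point of $\M_I$ factors. So the special fibre of $\M'$
contains a dense subset of $\Ms_I$. Since $\Ms_I$ is reduced by
corollary \ref{fibre}, the two special fibres coincide. By the flatness
of $\M'$, the sequence
$$ 0\lto\cT\lto\cO_{\M_I}\lto\cO_{\M'}\lto0 $$
remains exact modulo $\pi$. Thus $\cT=\pi\cT$, and so $\cT=0$. Hence
$\M_I$ is flat over $O$, and theorem \ref{mainthm} is proved. \qed

\end{document}
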